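\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\psd}{p_{\mathrm{sd}}}
\newcommand{\lest}{\le_{\mathrm{st}}}
\newcommand{\lra}{\leftrightarrow}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}

\title{A short proof of the sharp threshold for box-crossings\\
in the random-cluster model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Graham and Grimmett that, in the
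random-cluster model on the square lattice, the probability of crossing a box
has a sharp threshold at the self-dual point. The influence theorems behind the
original proof are replaced by a single induction on the number of edges. The
resulting bounds are slightly stronger, and their constant is explicit.
\end{abstract}

\section{Introduction}\label{sec:intro}

The probability of an increasing event passes quickly from near $0$ to near $1$
when no single coordinate has much influence on it. For product measures, this
principle was made quantitative in \cite{KKL,BKKKL,Tal}. Graham and Grimmett
\cite{GG06,GG11} extended it to measures satisfying the FKG lattice condition,
and deduced that box-crossings in the random-cluster model have a sharp
threshold at the self-dual point. This is the main theorem of \cite{GG11}.

Their proof has several layers. The measure is encoded by Lebesgue measure on a
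cube, and the influences before and after encoding are compared \cite{GG06}. An
influence inequality for the cube is then extracted from the arguments of
\cite{BKKKL}, which proceed by discretization, Fourier analysis and
hypercontractivity. Finally, the influence of an edge on a crossing is
estimated by exploring a cluster in a coupled pair of configurations.

The purpose of this note is to give a direct proof. Reveal the edges in any
fixed order, and let $v_t$ be the contribution of the $t$th edge to the variance
of the indicator of the crossing. The entropy $\sum_t v_t\log(1/v_t)$ is at most
$2q$ times the derivative of the crossing probability, as one sees by
conditioning on the first edge (Section~\ref{sec:ent}). Each $v_t$ is at most a
one-arm probability, as one sees by conditioning on one cluster
(Section~\ref{sec:pf}). The derivative is therefore large compared with the
variance. Apart from the textbook properties of the model listed in
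Section~\ref{sec:bc}, the tools are the orthogonality of martingale increments
and the inequality $\log u\le u-1$. No influence, decision-tree or
hypercontractive inequality is assumed.

The idea of estimating entropies of martingale increments is due to Rossignol
\cite{Ros} and to Falik and Samorodnitsky \cite{FS}, who worked with product
measures. The closest precedent for our induction is \cite[Appendix~B]{FS},
which treats the uniform measure. Those arguments use a logarithmic Sobolev
inequality for the measure, together with the additivity of the Dirichlet form
over the increments, and the latter comes from independence. The new point here
is that monotonicity and a two-point inequality can take the place of both; see
\eqref{eq:key}. Thus we need no hypothesis of weak dependence, such as is made
in \cite{KLMM,CCZ}.

\section{The model}\label{sec:model}

The random-cluster model has an edge-parameter $p\in(0,1)$ and a cluster-weight
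$q$. We fix $q\ge1$ throughout and omit it from the notation. Planar duality
exchanges $p$ with
\[
p^*=\frac{q(1-p)}{p+q(1-p)},
\]
and the decreasing involution $p\mapsto p^*$ fixes the \emph{self-dual point}
$\psd=\sqrt q/(1+\sqrt q)$. Our reference for the general theory is \cite{G}.

The threshold for box-crossings was a step towards showing that $\psd$ is the
critical point of the square lattice. That was achieved by Beffara and
Duminil-Copin \cite{BD}, and again in \cite{DRT18}. Both papers combine
Russo--Seymour--Welsh arguments with the influence theorems of
\cite{GG06,GG11}.

A different route was found by Duminil-Copin, Raoufi and Tassion \cite{DRT19},
who extended the decision-tree inequality of \cite{OSSS} to monotonic measures.
Their method yields exponential decay below the critical point, which is not
claimed here. It calls for an adaptive encoding of the measure, an interpolation
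between two independent samples, and a randomized exploration of the box, and it
bounds the derivative in terms of an average of one-arm probabilities over all
scales. The theorem of \cite{GG11} is stated in terms of the one-arm probability
at a single scale, with a constant that is uniform in all parameters. It is this
statement that we prove.

\section{Box-crossings in the random-cluster model}\label{sec:bc}

Let $G=(V,E)$ be a finite graph. An edge $e$ is \emph{open} in
$\om\in\{0,1\}^E$ if $\om_e=1$, and \emph{closed} otherwise. With $|\om|$ the
number of open edges and $\kappa(\om)$ the number of open clusters, isolated
vertices included, the random-cluster measure is
\begin{equation}\label{eq:rc}
\phi_{G,p}(\om)\propto p^{|\om|}(1-p)^{|E|-|\om|}q^{\kappa(\om)}.
\end{equation}
Let $\La_n=[-n,n]^2\cap\ZZ^2$, let $\partial\La_n$ be the set of its vertices
with a neighbor outside it, and write $\phi_{n,p}=\phi_{\La_n,p}$, the edges
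outside $\La_n$ being declared closed. The free and wired infinite-volume
measures are denoted by $\phi^0_p$ and $\phi^1_p$, and $\lra$ denotes connection
by an open path. The following standard facts will be used.

\begin{itemize}
\item[(a)] The measure $\phi_{G,p}$ satisfies the FKG lattice condition
\eqref{eq:fkg}. Given the states of any set of other edges, an edge is open with
probability between $p/q$ and $p$. For any event $A$,
\begin{equation}\label{eq:russo}
\frac{d}{dp}\phi_{G,p}(A)=\frac1{p(1-p)}\sum_{e\in E}\cov(1_A,\om_e).
\end{equation}
See \cite[Chapter~3]{G}.

\item[(b)] The measures $\phi^0_p$, $\phi^1_p$ are invariant under the
symmetries of $\ZZ^2$, and $\phi_{n,p}\to\phi^0_p$ weakly as $n\to\infty$. For
$p\le p'$ there is the stochastic ordering
$\phi_{n,p}\lest\phi^0_{p'}\lest\phi^1_{p'}$. See \cite[Chapter~4]{G}.

\item[(c)] Call a dual edge open when the edge that it crosses is closed. If
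$\om$ has law $\phi^1_p$, the dual configuration has law $\phi^0_{p^*}$ on the
dual lattice. See \cite[Theorem~6.13]{G}.

\item[(d)] We have $\phi^0_{\psd}(0\lra\infty)=0$. For $p\ne\psd$, the measures
$\phi^0_p$ and $\phi^1_p$ coincide, and are written $\phi_p$. See
\cite[Theorem~6.17]{G}.
\end{itemize}

For $k\ge1$ and $m\ge0$, let $H_{k,m}$ be the event that some open path in
$[0,k]\times[0,m]$ joins the left side of this box to its right side. Set
$H_k=H_{k,k-1}$ and
\[
\eta_k=\phi^0_{\psd}\bigl(0\lra\partial\La_{\lfloor k/2\rfloor}\bigr).
\]

\begin{theorem}\label{thm:main}
Let $q\ge1$. Then $\eta_k\to0$ as $k\to\infty$ and, for every $k\ge1$,
\begin{alignat}{2}
\phi_p(H_k)&\le\eta_k^{(\psd-p)/(2q)},&\qquad&0<p<\psd,\label{eq:sub}\\
\phi_p(H_k)&\ge1-\eta_k^{(p-\psd)/(2q)},&&\psd<p<1.\label{eq:sup}
\end{alignat}
\end{theorem}

The corresponding bounds of \cite[Theorem~3.1]{GG11} are $2\rho_k^{\psd-p}$ and
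$1-2\nu_k^{p-\psd}$, where
\[
\rho_k=[2q\eta_k/p]^{c/q},\qquad \nu_k=[2q\eta_k/p^*]^{c/q},
\]
and $c>0$ is an unspecified absolute constant. Since $\rho_k$ and $\nu_k$ exceed
$\eta_k^{c/q}$, Theorem~\ref{thm:main} implies that theorem in full, with
$c=\frac12$. The same argument applies to boxes of any shape, and the next
result contains \cite[Theorem~3.2]{GG11} in the same way.

\begin{theorem}\label{thm:rect}
Let $q\ge1$, $k\ge1$ and $m\ge0$. Then
\begin{alignat}{2}
\phi^0_{p_1}(H_{k,m})\bigl[1-\phi^0_{p_2}(H_{k,m})\bigr]
 &\le\eta_k^{(p_2-p_1)/(2q)},&\qquad&0<p_1<p_2\le\psd,\label{eq:rsub}\\
\phi^1_{p_1}(H_{k,m})\bigl[1-\phi^1_{p_2}(H_{k,m})\bigr]
 &\le\eta_{m+1}^{(p_2-p_1)/(2q)},&&\psd\le p_1<p_2<1.\label{eq:rsup}
\end{alignat}
\end{theorem}

\section{Entropy and sharp threshold}\label{sec:ent}

Let $\mu$ be a strictly positive probability measure on $\Omega=\{0,1\}^N$
satisfying the FKG lattice condition
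\begin{equation}\label{eq:fkg}
\mu(\om\vee\om')\mu(\om\wedge\om')\ge\mu(\om)\mu(\om'),\qquad\om,\om'\in\Omega.
\end{equation}
We write $\mu(X)$ for the mean of $X$, and $\sF_t$ for the $\sigma$-field
generated by $\om_1,\dots,\om_t$. Condition \eqref{eq:fkg} has two well-known
consequences \cite[Chapter~2]{G}. Increasing functions have nonnegative
covariance (the FKG inequality), and $\mu(B\mid\sF_t)$ is an increasing function
of $\om$ whenever $B$ is an increasing event (monotonicity). In particular,
\[
a_t=\mu(\om_t=1\mid\sF_{t-1})
\]
is an increasing function of $\om_1,\dots,\om_{t-1}$.

\begin{theorem}\label{thm:inf}
Let $\xi>0$ be such that $a_t(1-a_t)\ge\xi$ for all $t$ and $\om$. Let
$A\ne\varnothing,\Omega$ be an increasing event, and set
$\gamma_t=\cov(1_A,\om_t)$. Then
\[
\sum_t\gamma_t\ge\frac\xi2\,\mu(A)\bigl(1-\mu(A)\bigr)\log\frac1{\max_t\gamma_t}.
\]
\end{theorem}

For a random-cluster measure we may take $\xi=p(1-p)/q$, by (a). Substituting
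into \eqref{eq:russo}, we obtain the following.

\begin{cor}\label{cor:odds}
For any finite graph $G=(V,E)$ and increasing event $A\ne\varnothing,\{0,1\}^E$,
\[
\frac d{dp}\log\frac{\phi_{G,p}(A)}{1-\phi_{G,p}(A)}
\ge\frac1{2q}\log\frac1{\max_e\cov(1_A,\om_e)}.
\]
\end{cor}

Given an increasing event $A$, consider the martingale $M_t=\mu(A\mid\sF_t)$,
its increments $d_t=M_t-M_{t-1}$, and their variances $v_t=\mu(d_t^2)$. Let
\[
\De_t=\mu(A\mid\sF_{t-1},\,\om_t=1)-\mu(A\mid\sF_{t-1},\,\om_t=0),
\]
which lies in $[0,1]$ by monotonicity. Then $d_t=(\om_t-a_t)\De_t$, and
\begin{equation}\label{eq:v}
v_t=\mu\bigl(a_t(1-a_t)\De_t^2\bigr),\qquad
\sum_t v_t=\mu(A)\bigl(1-\mu(A)\bigr).
\end{equation}
Write $\psi(x)=x\log(1/x)$, with $\psi(0)=0$.

\begin{prop}\label{prop:ent}
For every increasing event $A$,
\[
\sum_{t=1}^N\psi(v_t)\le2\sum_{t=1}^N\mu(\De_t).
\]
\end{prop}

\begin{proof}
We use induction on $N$. Note that $a=a_1$ and $\De_1$ are constants. Since
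$\psi(x)=2x\log(1/\sqrt x)\le2\sqrt x$ and $v_1\le\frac14\De_1^2$,
\begin{equation}\label{eq:first}
\psi(v_1)\le\De_1.
\end{equation}
This settles the case $N=1$.

Let $N\ge2$. For $b=0,1$, let $\mu^b=\mu(\,\cdot\mid\om_1=b)$ and
$v_t^b=\mu^b(d_t^2)$. As a measure on the last $N-1$ coordinates, $\mu^b$ is
strictly positive and satisfies \eqref{eq:fkg}. The functions $d_t$ and $\De_t$,
$t\ge2$, associated with $\mu^b$ are those of $\mu$ evaluated at $\om_1=b$. By
the induction hypothesis,
\begin{equation}\label{eq:ind}
\sum_{t\ge2}\psi(v_t^b)\le2\sum_{t\ge2}\mu^b(\De_t),\qquad b=0,1.
\end{equation}
We have $v_t=av_t^1+(1-a)v_t^0$, and we shall bound the entropy gained in this
averaging.

Let $x,y\ge0$ and $z=ax+(1-a)y$. Then
\begin{equation}\label{eq:two}
\psi(z)\le a\psi(x)+(1-a)\psi(y)+(\sqrt x-\sqrt y)^2.
\end{equation}
This crude form of the two-point logarithmic Sobolev inequality is trivial if
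$z=0$. Otherwise, since $\log u\le u-1$,
\begin{align*}
\psi(z)-a\psi(x)-(1-a)\psi(y)&=ax\log\frac xz+(1-a)y\log\frac yz\\
&\le\frac{ax^2+(1-a)y^2-z^2}{z}=\frac{a(1-a)(x-y)^2}{z},
\end{align*}
and \eqref{eq:two} follows because
$z-a(1-a)(\sqrt x+\sqrt y)^2=(a\sqrt x-(1-a)\sqrt y)^2\ge0$.

We claim next that
\begin{equation}\label{eq:key}
\sum_{t\ge2}\Bigl(\sqrt{v_t^1}-\sqrt{v_t^0}\Bigr)^2\le\De_1.
\end{equation}
Sample $\mu^0$ and $\mu^1$ by the usual sequential coupling, as in \cite{GG06}.
That is, take independent uniform variables $U_2,\dots,U_N$ on $[0,1]$, set
$X^b_1=b$, and for $t=2,\dots,N$ in turn let $X^b_t$ be the indicator that
$U_t\le a_t(X^b_1,\dots,X^b_{t-1})$. Then $X^b$ has law $\mu^b$, and $X^0\le X^1$
since each $a_t$ is increasing. Hence
\[
Y=1_A(X^1)-1_A(X^0)
\]
takes values in $\{0,1\}$, and its mean is $\De_1$. Given
$\sG_t=\sigma(U_2,\dots,U_t)$, the remaining coordinates of $X^b$ are drawn from
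$\mu$ conditioned on the values $X^b_1,\dots,X^b_t$. Therefore
$\EE(Y\mid\sG_t)=M_t(X^1)-M_t(X^0)$ for $1\le t\le N$. The increments of this
martingale are orthogonal, so that
\[
\sum_{t\ge2}\bigl\|d_t(X^1)-d_t(X^0)\bigr\|_2^2=\var(Y)\le\De_1.
\]
Since $\|d_t(X^b)\|_2=\sqrt{v_t^b}$, the triangle inequality yields
\eqref{eq:key}.

Apply \eqref{eq:two} with $x=v_t^1$ and $y=v_t^0$, and sum over $t\ge2$. By
\eqref{eq:ind} and \eqref{eq:key},
\[
\sum_{t\ge2}\psi(v_t)\le2\sum_{t\ge2}\mu(\De_t)+\De_1.
\]
The induction is completed by adding \eqref{eq:first}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Since $M_{t-1}$ is increasing, the FKG inequality gives
\[
\gamma_t=\cov(M_t,\om_t)=\cov(M_{t-1},\om_t)+\mu(d_t\om_t)
\ge\mu\bigl(a_t(1-a_t)\De_t\bigr).
\]
The right side is at least $v_t$, by \eqref{eq:v}, and it is also at least
$\xi\mu(\De_t)$. By \eqref{eq:v} and Proposition~\ref{prop:ent},
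\[
\mu(A)\bigl(1-\mu(A)\bigr)\log\frac1{\max_t\gamma_t}
\le\sum_t\psi(v_t)\le2\sum_t\mu(\De_t)\le\frac2\xi\sum_t\gamma_t.\qedhere
\]
\end{proof}

Although it is not needed below, we note that Proposition~\ref{prop:ent} also
contains the general influence theorem of \cite{GG11}. Let
$J_t=\mu(A\mid\om_t=1)-\mu(A\mid\om_t=0)$. The two terms $g_1$, $g_0$ in the
definition $\De_t=g_1-g_0$ are increasing, so the FKG inequality gives
\[
\mu(\De_t)\le\mu(g_1\mid\om_t=1)-\mu(g_0\mid\om_t=0)=J_t,
\]
and hence $v_t\le\frac14J_t$. Thus
$\sum_tJ_t\ge\frac12\mu(A)(1-\mu(A))\log(4/\max_tJ_t)$. Since
$\gamma_t=\var(\om_t)J_t$, this implies \cite[Theorem~5.1]{GG11} with
$c=\frac12$. That theorem is the one applied in \cite{GG11} to the Ising and
colored random-cluster models.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:rect}}\label{sec:pf}

It remains to bound the covariances in Corollary~\ref{cor:odds}. The comparison
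with a one-arm probability is the idea of \cite[Lemma~6.1]{GG11}. When
covariances are used in place of influences, it requires no coupling.

\begin{lem}\label{lem:cov}
Let $p\le\psd$ and $n\ge\max\{k,m\}$. Under $\phi_{n,p}$, every edge $e$ of
$\La_n$ satisfies
\[
\cov(1_{H_{k,m}},\om_e)\le\eta_k.
\]
\end{lem}

\begin{proof}
Write $\phi=\phi_{n,p}$ and $H=H_{k,m}$. Let $x$ be an endvertex of $e$, and let
$C$ be the open cluster at $x$, regarded as a graph. Note that $C$ determines
both $\om_e$ and the occurrence of
$D=\{x\lra x+\partial\La_{\lfloor k/2\rfloor}\}$. Every crossing has an end at
distance at least $k/2$ from $x$ in the horizontal direction. Therefore, if $D$
fails, no open crossing meets $C$.

Let $\Gamma$ be a possible value of $C$ for which $D$ fails, and let $K_\Gamma$
be the decreasing event that all edges with an endvertex in $\Gamma$ are closed.
Condition either on $\{C=\Gamma\}$ or on $K_\Gamma$. In both cases, by
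\eqref{eq:rc}, the edges with no endvertex in $\Gamma$ are governed by the
random-cluster measure on $\La_n$ with the vertices of $\Gamma$ deleted, and $H$
occurs if and only if these edges contain an open crossing. By the FKG
inequality,
\[
\phi(H\mid C=\Gamma)=\phi(H\mid K_\Gamma)\le\phi(H).
\]
Multiply by $\phi(C=\Gamma)$ and sum over those such $\Gamma$ that contain $e$,
to obtain
\[
\phi(H,\ \om_e=1)\le\phi(D)+\phi(H)\phi(\om_e=1).
\]
Finally, $\phi(D)\le\phi^0_{\psd}(D)=\eta_k$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Let $0<p_1<p_2\le\psd$. By Corollary~\ref{cor:odds} and Lemma~\ref{lem:cov}, the
logarithm of the odds of $H_{k,m}$ under $\phi_{n,p}$ has derivative at least
$(2q)^{-1}\log(1/\eta_k)$ on $(p_1,p_2)$. Integrate, clear the denominators, and
let $n\to\infty$. With $f(p)=\phi^0_p(H_{k,m})$, the result is
\begin{equation}\label{eq:odds}
f(p_1)[1-f(p_2)]\le\eta_k^{(p_2-p_1)/(2q)}\,f(p_2)[1-f(p_1)],
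\end{equation}
and \eqref{eq:rsub} follows.

The event $H_{k,m}$ fails if and only if an open dual path crosses
$[\frac12,k-\frac12]\times[-\frac12,m+\frac12]$ from top to bottom. By (b) and
(c),
\begin{equation}\label{eq:dual}
1-\phi^1_p(H_{k,m})=\phi^0_{p^*}(H_{m+1,k-1}).
\end{equation}
Furthermore, for $\psd\le p_1<p_2<1$,
\begin{equation}\label{eq:gap}
p_1^*-p_2^*=\frac{q(p_2-p_1)}{[p_1+q(1-p_1)][p_2+q(1-p_2)]}\ge p_2-p_1,
\end{equation}
since each factor in the denominator is at most $\psd+q(1-\psd)=\sqrt q$. By
\eqref{eq:dual} and \eqref{eq:gap}, inequality \eqref{eq:rsup} follows from
\eqref{eq:rsub} applied to $H_{m+1,k-1}$ with parameters $p_2^*<p_1^*\le\psd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\eta_k\to\phi^0_{\psd}(0\lra\infty)=0$ by (d). Take $m=k-1$ above. By
\eqref{eq:dual} and (b),
\[
f(\psd)=1-\phi^1_{\psd}(H_k)\le1-f(\psd).
\]
Thus \eqref{eq:odds} with $p_1=p$ and $p_2=\psd$ gives \eqref{eq:sub}. For
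$p>\psd$, by \eqref{eq:dual}, \eqref{eq:sub} and \eqref{eq:gap} in turn,
\[
1-\phi_p(H_k)=\phi_{p^*}(H_k)\le\eta_k^{(\psd-p^*)/(2q)}
\le\eta_k^{(p-\psd)/(2q)},
\]
which is \eqref{eq:sup}.
\end{proof}

\end{document}
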